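\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{question}[thm]{Question}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ba}{\mathbf{a}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ram}{ram}
\DeclareMathOperator{\cores}{cor}

\title{Solvable Galois groups with few ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a split embedding problem over a number field whose kernel is nilpotent of class $c$ and has $d$ generators as an operator group. We show that it has a proper solution with at most $C(c)\,d$ new ramified primes. The constant is independent of the field, of the given extension, and of the order of the kernel. It follows that a finite solvable group with $d$ generators, Fitting height $h$, and Sylow subgroups of class at most $c$ is a Galois group over every number field with at most $C(c)\,dh$ ramified primes. There is no hypothesis on parity or on roots of unity.
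\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a number field and $G$ a finite group. Write $d(G)$ for the minimal number of generators of $G$, and $\ram_K(G)$ for the least number of places of $K$ that ramify in a Galois extension with group $G$. The minimal ramification problem is the following refinement of the inverse Galois problem.

\begin{question}\label{q:min}
How large is $\ram_K(G)$? In particular, when can it be bounded independently of the order of $G$?
\end{question}

Boston and Markin (\cite{BM}) conjecture that $\ram_{\Q}(G)=\max(1,d(G^{\mathrm{ab}}))$ for every $G\neq 1$. Among solvable groups, most of what is known concerns nilpotent ones. The Scholz--Reichardt construction realizes a group of odd order $p^n$ over $\Q$ with $n$ ramified primes (\cite[Chapter 2]{SeTopics}). For nilpotent groups of odd order, Plans (\cite{Pl}) bounded $\ram_\Q(G)$ by the sum of the ranks of the lower central factors, hence in terms of $d(G)$ and the nilpotency class. Markin and Ullom (\cite{MU}) have versions of this over other number fields. The conjecture itself is known for semiabelian nilpotent groups, by work of Kisilevsky, Neftin and Sonn (\cite{KS}, \cite{KNS}).

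Every solvable group is a Galois group over $K$, by the theorem of Shafarevich (\cite{Sh}; see \cite{SW} and \cite[Chapter IX]{NSW}). Neukirch (\cite{Ne}) gave another proof for groups of order prime to the number of roots of unity in $K$, and Demeio (\cite{De}) has recently given a proof that also solves the Grunwald problem, up to the Brauer--Manin obstruction. These results do not bound the number of ramified primes independently of $|G|$.

Shafarevich builds a solvable group out of split embedding problems with nilpotent kernel. One is given a Galois extension $L/K$ with group $\Gamma$, and a finite nilpotent group $N$ on which $\Gamma$ acts. A \emph{proper solution} is a Galois extension $E/K$ containing $L$, with an isomorphism $\Gal(E/K)\cong N\rtimes\Gamma$ compatible with the projections to $\Gamma$. Suppose that $N$ is generated by the $\Gamma$-orbits of $d$ elements. If $N$ is abelian, then $d$ new ramified primes suffice. Already in class two, however, the number of generators of the $\Gamma$-module $[N,N]$ can grow linearly with $|\Gamma|$. The obstructions to lifting also involve the class group of $L$, over which one has no control. So a count of the kind made by Plans does not answer the next question.

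\begin{question}\label{q:rel}
Is the number of new ramified primes needed for a proper solution bounded in terms of $d$ and the class of $N$ alone?
\end{question}

We show that it is. For $c\geq1$ put
\begin{equation}\label{eq:const}
k=k(c)=\prod_{u=1}^{c+1}(4u+1),\qquad C(c)=3\,(4k^3)^{c-1}.
\end{equation}

\begin{thm}\label{thm:embed}
Let $L/K$ be a Galois extension of number fields with group $\Gamma$, and let $S$ be a finite set of places of $K$. Let $N$ be a finite nilpotent group of class at most $c$, with an action of $\Gamma$, that is generated by the $\Gamma$-orbits of $d$ elements. Then there are a proper solution $E$ of the embedding problem $N\rtimes\Gamma\to\Gamma$ and a set $R$ of at most $C(c)\,d$ finite primes of $K$ such that:
\begin{itemize}
\item $E/L$ is unramified at all places not above $R$;
\item all places of $L$ above $S$ split completely in $E$;
\item each $v\in R$ splits completely in $L$, is at most tamely ramified in $E$, and has cyclic decomposition groups in $\Gal(E/K)$.
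\end{itemize}
\end{thm}

The consequence for Question \ref{q:min} is as follows. Recall that the Fitting height $h(G)$ of a solvable group is the least length of a normal series with nilpotent factors.

\begin{thm}\label{thm:main}
Let $G$ be a finite solvable group whose Sylow subgroups have class at most $c$. Then for every number field $K$,
\[
\ram_K(G)\leq C(c)\,d(G)\,h(G).
\]
This bound is achieved by a tamely ramified extension, all of whose decomposition groups are cyclic, in which any given finite set of places splits completely.
\end{thm}

\begin{rmk}\leavevmode
\begin{itemize}
\item The Fitting height is at most the derived length, which is $O(\log\log|G|)$ by \cite{Gl}. Thus $\ram_K(G)\ll_c d(G)\log\log|G|$ for $|G|\geq 3$.
\item The dependence on $d$ in Theorem \ref{thm:embed} is optimal up to the constant. For $N=\Fp[\Gamma]^d$, the inertia groups above a prime $v\nmid p$ generate a cyclic submodule of $N$, so at least $d-O_{L,p}(1)$ primes are needed.
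\item On groups with $c$, $h(G)$ and $d(G)/d(G^{\mathrm{ab}})$ bounded, Theorem \ref{thm:main} gives the Boston--Markin conjecture up to a constant factor. We do not prove the conjecture itself, and our constant is large: $\log C(c)\ll c^2\log(c+1)$. See \S\ref{ss:open} for what remains open.
\end{itemize}
\end{rmk}

We now describe the proof. The framework is Shafarevich's. One replaces $N$ by a free nilpotent operator group on $n\gg d$ generators and climbs a central series. At each step an obstruction is killed by mapping onto a group with fewer generators, which is called shrinking. Auxiliary primes are then added to make the decomposition groups cyclic again. In the classical argument both operations cost a number of primes that depends on $L$. The shrinking map comes from the Chevalley--Warning theorem, so it merges a number of generators governed by the dimension of the obstruction space. The auxiliary primes are introduced by d\'evissage of the central layer, which is large when $\Gamma$ is.

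We change both steps. Each generator is given its own bounded set of primes, which become unramified when that generator is sent to $1$. Discarding generators is therefore free. By Ramsey's theorem we can discard so many that the obstruction looks the same on all increasing tuples of the remaining ones. The image of such an obstruction under a shrinking map is a combination of quasi-symmetric functions of the exponents used. These functions have a common zero modulo any integer, with one coordinate equal to $1$ and with a number of variables that depends only on $c$. This is carried out in \S\ref{s:shrink}. For the second step, we correct the Frobenius element at each ramified prime separately, at a cost of three auxiliary primes, whatever the size of the central layer.

The auxiliary primes, constructed in \S\ref{s:aux}, are primes at which the homomorphism built so far is trivial. The \v{C}ebotarev theorem does not control the behavior of a new cohomology class at its own ramified prime. One therefore combines several primes with the same uncontrolled behavior. This is the doubling method of Khare--Larsen--Ramakrishna (\cite{KLR}), as used at trivial primes by Hamblen--Ramakrishna (\cite{HR}) and Fakhruddin--Khare--Patrikis (\cite{FKP}). An argument of the same kind, with three primes when $p=2$, occurs with $\Fp$-coefficients in the proof of Shafarevich's theorem in \cite{SW}. We need coefficients $\Z/m$ and give a complete proof. Combinatorial cancellation among tuples of primes is also central to \cite{Sm} and \cite{De}, although we use no results from those papers. The argument is assembled in \S\ref{s:final}, and \S\ref{s:ex} contains examples.

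\subsection{Notation and conventions}
We write $\cG_F$ for the absolute Galois group of a field $F$, and $\cG_v$ for a decomposition group at a place $v$. For a set of places $\Sigma$, the group $\cG_{F,\Sigma}$ is the Galois group of the maximal extension unramified outside $\Sigma$. If $R$ is a set of places of $K$, then $R(L)$ is the set of places of $L$ above $R$. A character is \emph{trivial at $w$} if it vanishes on $\cG_w$. The Tate dual of a finite module $V$ is $V^*$. We put $[n]=\{1,\dots,n\}$.

In \S\S\ref{s:prelim}--\ref{s:shrink} and \S\ref{ss:induct}, integers $c\geq 1$ and $m\geq 2$ are fixed, and $\Lambda=\Z/m$.

\section{Embedding problem preliminaries}\label{s:prelim}

Let $\Gamma$ be a finite group. Consider the free associative $\Lambda$-algebra on variables $X_{i,\gamma}$, for $i\in[n]$ and $\gamma\in\Gamma$, with $\Gamma$ acting by left translation on the second index. Let $T_j(n)$ be its homogeneous part of degree $j$. In the quotient by all terms of degree greater than $j$, let $P_j(n)$ be the group generated by the units $1+X_{i,\gamma}$. Put
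\[
V_j(n)=\{x\in T_j(n): 1+x\in P_j(n)\}.
\]
We identify $P_1(n)=V_1(n)=T_1(n)$. For $j\geq2$ we have $\Gamma$-equivariant central extensions
\begin{equation}\label{eq:ext}
1\to V_j(n)\to P_j(n)\to P_{j-1}(n)\to 1 .
\end{equation}
In particular, $P_j(n)$ is a finite nilpotent group of exponent dividing $m^j$.

A map $f\colon[n]\to[n']$ and integers $e_1,\dots,e_n\geq0$ determine a \emph{substitution}, the algebra map given by
\[
1+X_{i,\gamma}\longmapsto(1+X_{f(i),\gamma})^{e_i}.
\]
It induces $\Gamma$-equivariant homomorphisms $P_j(n)\to P_j(n')$ compatible with \eqref{eq:ext}. The induced map $T_j(n)\to T_j(n')$ replaces each $X_{i,\gamma}$ by $e_iX_{f(i),\gamma}$, and it carries $V_j(n)$ into $V_j(n')$. We write $\epsilon_i$ for the idempotent substitution that sends every $X_{i,\gamma}$ to $0$ and fixes the other variables.

\begin{lemma}\label{lem:magnus}\leavevmode
\begin{enumerate}
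\item The group $P_1(n)$ is the maximal abelian quotient of $P_j(n)$ killed by $m$. A subgroup of $P_j(n)$ that maps onto $P_1(n)$ is all of $P_j(n)$.
\item Let $N$ be a finite nilpotent $\Gamma$-group of class at most $c$, generated by the orbits of $d$ elements. For a suitable choice of $m$ there is a $\Gamma$-equivariant surjection $P_c(d)\to N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The $\Lambda$-module $P_j(n)^{\mathrm{ab}}/m$ has $n|\Gamma|$ generators and maps onto the free module $P_1(n)$ of that rank, so the two are equal. A maximal subgroup of $P_j(n)$ is normal, of prime index dividing $m$. It therefore contains the kernel of $P_j(n)\to P_1(n)$.

(2) Let $F$ be the free group on symbols $x_{i,\gamma}$, with lower central series $(F_j)$, and let $\widehat{\mathcal N}$ be the profinite completion of $F/F_{c+1}$. The generators of $N$ give a $\Gamma$-equivariant surjection $\widehat{\mathcal N}\to N$. By the theorem of Magnus and Witt (\cite[Chapter 5]{MKS}), the map $x_{i,\gamma}\mapsto 1+X_{i,\gamma}$ embeds $F_j/F_{j+1}$ in the degree $j$ part of the free $\Z$-algebra. This map remains injective after tensoring with $\widehat{\Z}$. Hence $\widehat{\mathcal N}$ embeds in the inverse limit, over all $m$, of the groups $P_c(d)$. By compactness, for some $m$ the kernel of $\widehat{\mathcal N}\to P_c(d)$ lies in the open subgroup $\ker(\widehat{\mathcal N}\to N)$.
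\end{proof}

We will use the usual formalism of lifts. For a profinite group $\cG$ and a homomorphism $\phi\colon\cG\to P_{j-1}(n)\rtimes\Gamma$, the obstruction to lifting $\phi$ to $P_j(n)\rtimes\Gamma$ is a class in $H^2(\cG,V_j(n))$, where $\cG$ acts through $\Gamma$. If $\tilde\phi$ is one lift, the others are the products $\eta\tilde\phi$ with $\eta$ a $1$-cocycle. Changing $\eta$ by a coboundary conjugates the lift by an element of $V_j(n)$. All of this is compatible with substitutions.

\section{Local theory and duality}\label{s:local}

The following is in force in \S\ref{s:local}, \S\ref{s:aux} and \S\ref{ss:induct}.

\begin{assumption}\label{ass}
$L/K$ is a Galois extension of number fields with group $\Gamma$, and $L$ contains $\mu_{m^c}$. The finite set $S$ of places of $K$ contains the archimedean places, the primes dividing $m$, and the primes ramified in $L$.
\end{assumption}

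Fix a primitive $m$th root of unity $\zeta\in L$, and define $\kappa\colon\Gamma\to\Lambda^\times$ by $\gamma\zeta=\zeta^{\kappa(\gamma)}$. We use $\zeta$ to identify $\mu_m$ with $\Lambda$ as a $\cG_L$-module.

\subsection{Split primes}
A \emph{split prime} is a prime $v\notin S$ of $K$ that splits completely in $L$. For a prime $w\notin S(L)$ of $L$, we denote by $\sigma_w$ a lift of Frobenius. We denote by $\tau_w$ a lift of a generator of tame inertia, normalized to multiply the $m$th root of a uniformizer by $\zeta$.

Let $w$ lie above a split prime $v$, so that $\cG_w=\cG_v$. The tame quotient of $\cG_v$ is defined by the relation $\sigma_w\tau_w\sigma_w^{-1}=\tau_w^{q}$, where the residue cardinality $q$ is $1$ modulo $m^c$. So for $j\leq c$ and any $g\in P_j(n)$, there is a homomorphism
\begin{equation}\label{eq:loclift}
\cG_v\to P_j(n),\qquad \sigma_w\mapsto 1,\quad \tau_w\mapsto g .
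\end{equation}

For a character $\alpha\colon\cG_L\to\Lambda$ and $\gamma\in\Gamma$, put ${}^\gamma\alpha(g)=\alpha(\tilde\gamma^{-1}g\tilde\gamma)$, where $\tilde\gamma\in\cG_K$ lifts $\gamma$. Our normalization gives
\begin{equation}\label{eq:conj}
{}^\gamma\alpha(\tau_{\gamma w})=\kappa(\gamma)^{-1}\alpha(\tau_w),
\end{equation}
and ${}^\gamma\alpha(\sigma_{\gamma w})=\alpha(\sigma_w)$ if $\alpha$ is unramified at $w$.

Let $V$ be a finite $\Lambda[\Gamma]$-module and $z\in V$. The corestriction $\cores(\alpha z)\in H^1(K,V)$ satisfies
\begin{equation}\label{eq:cores}
\cores(\alpha z)|_{\cG_L}=\sum_{\gamma\in\Gamma}{}^\gamma\alpha\cdot\gamma z .
\end{equation}
If $\alpha$ is trivial at all places above $v$, then $\cores(\alpha z)$ restricts to zero in $H^1(K_v,V)$.

\subsection{Duality}
For characters $\chi,\psi\colon\cG_w\to\Lambda$, let $\langle\chi,\psi\rangle_w\in\Lambda$ be the local invariant of $\chi\cup\psi$. This pairing is antisymmetric. If $w\notin S(L)$ and $\chi$ is unramified, then
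\begin{equation}\label{eq:tame}
\langle\chi,\psi\rangle_w=\chi(\sigma_w)\,\psi(\tau_w),
\end{equation}
for a suitable global choice of sign. This is the formula for the tame symbol (\cite[Chapter XIV]{SeLF}; compare \cite[\S3.1]{FKP}). For global characters, reciprocity says that $\sum_w\langle\chi,\psi\rangle_w=0$.

We need two consequences of Poitou--Tate duality (\cite[\S8.6]{NSW}; see \cite[Theorem 2.3.4]{MR} for the form of the second).

\begin{thm}\label{thm:PT}
Let $F$ be a number field and $V$ a finite $\cG_F$-module. Let $\Sigma$ be a finite set of places containing the archimedean places, those dividing $|V|$, and those where $V$ is ramified.
\begin{enumerate}
\item The groups $H^1(\cG_{F,\Sigma},V^*)$ and $\ker\bigl(H^2(F,V)\to\prod_vH^2(F_v,V)\bigr)$ are finite.
\item Let classes $y_v\in H^1(F_v,V)$ be given for all $v$, almost all unramified. Suppose that $\sum_v\langle y_v,\psi\rangle_v=0$ for all $\psi\in H^1(\cG_{F,\Sigma},V^*)$. Then there is $\eta\in H^1(F,V)$ such that $\eta_v=y_v$ for $v\in\Sigma$, and $\eta_v-y_v$ is unramified for $v\notin\Sigma$.
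\end{enumerate}
\end{thm}

\section{Construction of auxiliary primes}\label{s:aux}

Let $\fr$ be a prime of $L$ above a split prime. Call a character $\alpha\colon\cG_L\to\Lambda$ \emph{elementary at $\fr$} if it is trivial at $S(L)$, is unramified away from $\fr$, and has $\alpha(\tau_\fr)=1$. If $\alpha$ and $\alpha'$ are elementary at $\fr$ and $\fr'$, define a function $\ell(\alpha,\alpha')\colon\Gamma\to\Lambda$ by
\[
\ell(\alpha,\alpha')(\gamma)=\alpha'(\sigma_{\gamma\fr})\quad\text{if }\gamma\fr\neq\fr',
\]
and by $0$ if $\gamma\fr=\fr'$. On functions $f\colon\Gamma\to\Lambda$ we have the involution $f^*(\gamma)=\kappa(\gamma)f(\gamma^{-1})$.

\begin{lemma}\label{lem:herm}\leavevmode
\begin{enumerate}
\item We have $\ell(\alpha,\alpha')=\ell(\alpha',\alpha)^*$.
\item There is a function $f$ such that $\ell(\alpha,\alpha)=f+f^*$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma\fr\neq\fr'$, and apply reciprocity to $\alpha'\cup{}^\gamma\alpha$. Only $\gamma\fr$ and $\fr'$ contribute. By \eqref{eq:conj} and \eqref{eq:tame},
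\[
\kappa(\gamma)^{-1}\alpha'(\sigma_{\gamma\fr})-\alpha(\sigma_{\gamma^{-1}\fr'})=0,
\]
which is the claim.

(2) Write $s=\ell(\alpha,\alpha)$, so that $s=s^*$ and $s(1)=0$. Put $f(1)=0$. For each pair $\{\gamma,\gamma^{-1}\}$ with $\gamma^2\neq1$, put $f(\gamma)=s(\gamma)$ and $f(\gamma^{-1})=0$. It remains to show that $s(\gamma)\in(1+\kappa(\gamma))\Lambda$ when $\gamma$ has order two.

Let $F$ be the fixed field of $\gamma$. By Shapiro's lemma, $\alpha$ gives a homomorphism $\rho\colon\cG_F\to\Lambda^2\rtimes\langle\gamma\rangle$ whose restriction to $\cG_L$ is $(\alpha,{}^\gamma\alpha)$. Here $\gamma$ exchanges the two coordinates. Let $\mathrm{Heis}=\Lambda^3$ with the product
\[
(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+xy').
\]
The map $(x,y,z)\mapsto(y,x,xy-z)$ is an automorphism of order two, and it acts by $-1$ on the center. Letting $\gamma$ act by this automorphism, we obtain an extension
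\[
1\to\Lambda(\varepsilon)\to\mathrm{Heis}\rtimes\langle\gamma\rangle\to\Lambda^2\rtimes\langle\gamma\rangle\to1,
\]
where $\varepsilon$ is the quadratic character of $L/F$. Let $\beta\in H^2(F,\Lambda(\varepsilon))$ be the obstruction to lifting $\rho$. Its restriction to $L$ is $\pm\alpha\cup{}^\gamma\alpha$.

At a place above $S$, the restriction of $\rho$ is conjugate to a homomorphism into $\langle\gamma\rangle$, by Shapiro's lemma again, and so it lifts. It also lifts at every place where $\rho$ is unramified. Hence $\beta$ is locally trivial except at the place of $F$ below $\fr$ and $\gamma\fr$, whose completion is $L_{\gamma\fr}$.

Each $x\in\Lambda$ with $(1+\kappa(\gamma))x=0$ defines a $\cG_F$-map $\Lambda(\varepsilon)\to\mu_m$ by $1\mapsto\zeta^x$. The local invariants of the image of $\beta$ in the Brauer group of $F$ add up to zero. This gives $x\,\kappa(\gamma)^{-1}s(\gamma)=0$. Every ideal of $\Lambda$ is the annihilator of its annihilator, so $s(\gamma)\in(1+\kappa(\gamma))\Lambda$.
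\end{proof}

Let $R$ be a finite set of split primes, and let $E/K$ be a finite Galois extension containing $L$. We say that a vector $t\in\Lambda^{R(L)}$ is \emph{orthogonal to $E$} if
\[
\sum_{w\in R(L)}t_w\,\chi(\tau_w)=0\qquad\text{for all }\chi\in\Hom(\Gal(E/L),\Lambda).
\]

\begin{prop}\label{prop:three}
Suppose that $t$ is orthogonal to $E$. Then there are distinct primes $r_1,r_2,r_3\notin S\cup R$ of $K$ that split completely in $E$, primes $\fr_e\mid r_e$ of $L$, and a character $\alpha\colon\cG_L\to\Lambda$ such that:
\begin{enumerate}
\item $\alpha$ is trivial at $S(L)$ and unramified outside $\{\fr_1,\fr_2,\fr_3\}$, and $\alpha(\sigma_w)=t_w$ for all $w\in R(L)$;
\item $\alpha(\tau_{\fr_1})=\alpha(\tau_{\fr_2})=1$ and $\alpha(\tau_{\fr_3})=-1$;
\item $\alpha$ is trivial at $\gamma\fr_e$ for $e=1,2,3$ and all $\gamma\neq1$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\Sigma=S(L)\cup R(L)$. Let $L_\Sigma$ be the maximal abelian extension of $L$ of exponent dividing $m$ that is unramified outside $\Sigma$. It is finite over $L$. By orthogonality, the element $g=\prod_{w\in R(L)}\tau_w^{t_w}$ of $\Gal(L_\Sigma/L)$ is trivial on $E\cap L_\Sigma$. We extend it to an element $g\in\Gal(EL_\Sigma/E)$.

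Let $\fr\notin\Sigma$ be a prime of $L$ of degree one over $K$, unramified in $EL_\Sigma$, with Frobenius $g$. The prime of $K$ below $\fr$ then splits completely in $E$. Apply Theorem \ref{thm:PT}(2) over $L$ to the following local classes: at $w\in R(L)$, the unramified character with Frobenius value $t_w$; at $\fr$, any character taking $\tau_\fr$ to $1$; and zero elsewhere. The hypothesis of that theorem reads
\[
\sum_{w\in R(L)}t_w\psi(\tau_w)-\psi(\sigma_\fr)=0\qquad\text{for all }\psi\in\Hom(\Gal(L_\Sigma/L),\Lambda),
\]
and it holds by the choice of $g$. So there is a character that is elementary at $\fr$ and has Frobenius values $t_w$ on $R(L)$.

We choose a sequence of such primes $\fr_1,\fr_2,\dots$, above distinct primes of $K$, with characters $\alpha_1,\alpha_2,\dots$. Write $\ell_{ij}=\ell(\alpha_i,\alpha_j)$.

We claim that, in choosing $\fr_j$, we can prescribe the functions $\ell_{ij}$ for all $i<j$. For $i<j$ and $\gamma\in\Gamma$, the inertia group at $\gamma\fr_i$ acts trivially on $EL_\Sigma$. It maps onto $\Lambda$ under ${}^\gamma\alpha_i$, and it is killed by all the other conjugates of $\alpha_1,\dots,\alpha_{j-1}$. These conjugates therefore map $\cG_{EL_\Sigma}$ onto $\Lambda^{\Gamma\times[j-1]}$. By the \v{C}ebotarev theorem, there are infinitely many $\fr_j$ as above with any prescribed values
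\[
{}^\gamma\alpha_i(\sigma_{\fr_j})=\ell_{ji}(\gamma^{-1}).
\]
The claim follows from Lemma \ref{lem:herm}(1).

Call $\ell_{ii}$ the \emph{type} of $i$. We have no control over it. However, by Lemma \ref{lem:herm}(2), we can fix in advance a function $f_s$ with $s=f_s+f_s^*$ for each possible type $s$. When choosing $\fr_j$, we impose the following conditions for every $s$.
\begin{itemize}
\item If exactly one index $i<j$ has type $s$, then $\ell_{ij}=-f_s$.
\item If exactly two indices $i<i'<j$ have type $s$, then $\ell_{ij}=f_s^*$ and $\ell_{i'j}=f_s$.
\end{itemize}
There are finitely many types, so some type $s$ eventually occurs for the third time. Renumber its three occurrences as $1,2,3$, and write $f=f_s$. Then $\ell_{12}=-f$, $\ell_{13}=f^*$ and $\ell_{23}=f$.

Put $\alpha=\alpha_1+\alpha_2-\alpha_3$. Properties (1) and (2) are clear. For $\gamma\neq1$, the value $\alpha(\sigma_{\gamma\fr_e})$ is $(\ell_{e1}+\ell_{e2}-\ell_{e3})(\gamma)$. For $e=1,2,3$ these functions are
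\[
s-f-f^*,\qquad -f^*+s-f,\qquad f+f^*-s,
\]
and all three vanish. This proves (3).
\end{proof}

\begin{cor}\label{cor:many}
Let $t^{(1)},\dots,t^{(q)}\in\Lambda^{R(L)}$ be orthogonal to $E$. Then there are characters $\alpha^{(1)},\dots,\alpha^{(q)}$ as in Proposition \ref{prop:three}, with pairwise disjoint triples of primes of $K$, such that each character is trivial at all primes above the other triples.
\end{cor}

\begin{proof}
After constructing $\alpha^{(1)}$, add its triple to $R$, extend the remaining vectors by zero, and replace $E$ by its compositum $E'$ with the field cut out by the conjugates of $\alpha^{(1)}$. The inertia groups at the primes $\gamma\fr_1$ show that $\Gal(E'/L)=\Gal(E/L)\times\Lambda^\Gamma$. The characters of the second factor are unramified above the original set $R$. So the extended vectors are orthogonal to $E'$, and we can repeat the construction.

A later character is trivial above an earlier triple because its prescribed values there are zero. An earlier character is trivial above a later triple because that triple splits completely in the enlarged field.
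\end{proof}

\section{Some combinatorics: shrinking in blocks of bounded length}\label{s:shrink}

For a tuple $\ba=(a_1,\dots,a_k)$ and a nonempty sequence $\nu=(\nu_1,\dots,\nu_r)$ of positive integers, the monomial quasi-symmetric function is
\[
M_\nu(\ba)=\sum_{s_1<\dots<s_r}a_{s_1}^{\nu_1}\cdots a_{s_r}^{\nu_r}.
\]

\begin{lemma}\label{lem:waring}
Let $k$ be as in \eqref{eq:const}. There is a $k$-tuple $\ba$ of nonnegative integers, with $a_1=1$, such that $M_\nu(\ba)\equiv0\pmod m$ whenever $\nu_1+\dots+\nu_r\leq c+1$.
\end{lemma}

\begin{proof}
Work in the free associative $\Lambda$-algebra on $Z_1,\dots,Z_{c+1}$, with $\deg Z_u=u$, modulo terms of degree greater than $c+1$. For any tuple $\ba$, form the ordered product
\[
\Phi(\ba)=\prod_s\Bigl(1+\sum_ua_s^uZ_u\Bigr)=1+\sum_\nu M_\nu(\ba)Z_{\nu_1}\cdots Z_{\nu_r}.
\]
The map $\Phi$ takes concatenation to multiplication. Replacing $\ba$ by $x\ba$ multiplies the degree $u$ part of $\Phi(\ba)$ by $x^u$.

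Suppose that $\Phi(\ba)-1$ has no terms of degree less than $u$. Modulo any prime power, and hence modulo $m$, every integer is a sum of $4u$ $u$th powers. This is the local solubility in Waring's problem, due to Hardy and Littlewood (\cite[Lemmas 2.13 and 2.15]{Va}). Choose $x_1,\dots,x_{4u}\geq0$ with $1+\sum x_i^u\equiv0\pmod m$. For the concatenation $\ba'=(\ba,x_1\ba,\dots,x_{4u}\ba)$, the element $\Phi(\ba')-1$ has no terms of degree at most $u$. Start from $\ba=(1)$ and apply this step for $u=1,\dots,c+1$.
\end{proof}

Fix such a tuple $\ba$. Given a subset $H\subset[n]$ with $kn'$ elements, divide it into consecutive blocks $H_1<\dots<H_{n'}$ of size $k$. The \emph{contraction} $\pi_H$ is the substitution that sends the $s$th element of $H_t$ to $t\in[n']$ with exponent $a_s$, and that has exponent $0$ outside $H$.

In the next proposition, $n$ may be enormous and depends on all the data. What matters is that a contraction retains only $kn'$ indices.

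\begin{prop}\label{prop:shrink}
Fix $j\leq c$ and $b,n'\geq1$. Let $\cH$ be an additive functor from finite $\Lambda[\Gamma]$-modules to finite abelian groups. Then for all sufficiently large $n$ the following holds. Given
\[
\xi\in\cH(V_j(n)),\qquad \Theta\in T_{j+1}(n),\qquad z_{i,e}\in V_j(n)\quad(i\in[n],\ e\in[b]),
\]
there is a contraction $\pi=\pi_H$ from $[n]$ to $[n']$ such that:
\begin{enumerate}
\item $\pi_*\xi=0$ and $\pi\Theta=0$;
\item $\epsilon_t\pi z_{i,e}=0$ for all $t\in[n']$, $i\in H_t$ and $e\in[b]$.
\end{enumerate}
\end{prop}

\begin{proof}
The \emph{support} of a monomial is the set of indices $i$ that occur in it. The commuting idempotents $\epsilon_i$ decompose $T_j(n)$ according to support. They preserve $V_j(n)$, so
\[
V_j(n)=\bigoplus_{J}V_j(n)^J,\qquad J\subset[n],\quad 1\leq|J|\leq j .
\]
If $|J|=r$, let $\iota_J$ be the substitution given by the increasing bijection $[r]\to J$, with all exponents $1$. It identifies $V^{[r]}:=V_j(r)^{[r]}$ with $V_j(n)^J$. The inverse is the substitution that maps $J$ back to $[r]$ and kills the other indices. We may therefore write
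\[
\xi=\sum_J\iota_{J*}\xi_J,\qquad \Theta=\sum_J\iota_J\Theta_J,\qquad z_{i,e}=\sum_J\iota_Jz_{i,e,J},
\]
with $\xi_J\in\cH(V^{[r]})$, $\Theta_J\in T_{j+1}(r)^{[r]}$ and $z_{i,e,J}\in V^{[r]}$ for $r=|J|$. Components that do not occur are taken to be zero.

Color each subset $J=\{i_1<\dots<i_r\}$ with $r\leq j+1$ by
\[
\Bigl(\xi_J,\ \Theta_J,\ (z_{i_s,e,J\smallsetminus\{i_s\}})_{s\in[r],\,e\in[b]}\Bigr).
\]
The set of colors is finite and independent of $n$. By Ramsey's theorem (\cite{Ra}), for large $n$ there is a set $H$ of size $kn'$ such that the color of $J\subset H$ depends only on $|J|$. Let $\pi=\pi_H$.

For a weakly increasing map $g\colon[r]\to[n']$ with $r\geq 1$, let $\mathcal J_g$ be the family of sets $\{i_1<\dots<i_r\}$ with $i_s\in H_{g(s)}$ for all $s$. These families partition the nonempty subsets of $H$. We claim that for $j'\leq c+1$,
\begin{equation}\label{eq:cancel}
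\sum_{J\in\mathcal J_g}\pi\iota_J=0\quad\text{as a map }T_{j'}(r)^{[r]}\to T_{j'}(n').
\end{equation}
Take a monomial $X_{s_1,\gamma_1}\cdots X_{s_{j'},\gamma_{j'}}$ in which each $s\in[r]$ occurs $\nu_s\geq1$ times. The sum in \eqref{eq:cancel} sends it to $X_{g(s_1),\gamma_1}\cdots X_{g(s_{j'}),\gamma_{j'}}$ multiplied by
\[
\prod_{t\in g([r])}M_{(\nu_s)_{g(s)=t}}(\ba).
\]
This product vanishes in $\Lambda$ by Lemma \ref{lem:waring}, which proves the claim.

The map $\pi$ kills all components whose support is not contained in $H$. On each family $\mathcal J_g$, the elements $\xi_J$ and $\Theta_J$ are constant. So (1) follows from \eqref{eq:cancel} and the additivity of $\cH$.

For (2), let $i\in H_t$. The map $\epsilon_t\pi$ also kills the components whose support meets $H_t$, and so
\[
\epsilon_t\pi z_{i,e}=\sum_g\ \sum_{J\in\mathcal J_g}\pi\iota_Jz_{i,e,J},
\]
where $g$ runs over the maps that omit the value $t$. For such $g$ and $J\in\mathcal J_g$, the position of $i$ in $J\cup\{i\}$ depends only on $g$. Hence $z_{i,e,J}$ is constant on $\mathcal J_g$, and \eqref{eq:cancel} applies again.
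\end{proof}

\section{Completion of the argument}\label{s:final}

\subsection{The induction on the class}\label{ss:induct}
We return to Assumption \ref{ass}.

\begin{defn}\label{def:sol}
Let $j\leq c$. A \emph{weak solution of level $j$, rank $n$ and width $b$} consists of the following data:
\begin{itemize}
\item a continuous homomorphism $\phi\colon\cG_K\to P_j(n)\rtimes\Gamma$ lifting $\cG_K\to\Gamma$;
\item disjoint sets $R_1,\dots,R_n$ of split primes, each with at most $b$ elements;
\item for each $v$ in $R=\bigcup R_i$, a decomposition group $\cG_v$, belonging to a prime $w_v$ of $L$, and elements $\tau_v,\sigma_v\in\cG_v$ as in \S\ref{s:local}.
\end{itemize}
They must satisfy three conditions.
\begin{itemize}
\item[(S1)] The map $\phi$ is unramified outside $S\cup R$. For $v\in S$, the restriction $\phi|_{\cG_v}$ is conjugate under $P_j(n)$ to the natural map $\cG_v\to\Gamma$.
\item[(S2)] For $v\in R_i$ we have $\epsilon_i\phi(\tau_v)=1$.
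\item[(S3)] Each $R_i$ contains a \emph{distinguished} prime $v_i$ such that the image of $\phi(\tau_{v_i})$ in $T_1(n)$ is $X_{i,1}$.
\end{itemize}
It is a \emph{solution} if moreover
\begin{itemize}
\item[(S4)] $\phi(\sigma_v)=1$ for all $v\in R$.
\end{itemize}
\end{defn}

By (S3) and Lemma \ref{lem:magnus}(1), every weak solution is surjective.

\begin{lemma}\label{lem:contract}
Let $\phi$ be a solution (respectively, a weak solution) of width $b$, and let $\pi=\pi_H$ be a contraction. Then $\pi\phi$, with the sets $R'_t=\bigcup_{i\in H_t}R_i$, is a solution (respectively, a weak solution) of width $kb$.
\end{lemma}

\begin{proof}
If $i\notin H$ then $\pi=\pi\epsilon_i$, so $\pi\phi$ is unramified at $R_i$ by (S2). This gives (S1). If $i\in H_t$ then $\epsilon_t\pi=\epsilon_t\pi\epsilon_i$, which gives (S2). Since $a_1=1$, the distinguished prime of the first element of $H_t$ satisfies (S3). Condition (S4) is clearly preserved.
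\end{proof}

\begin{prop}\label{prop:induct}
For $1\leq j\leq c$ and every $n\geq1$, there is a solution of level $j$, rank $n$ and width $3(4k^3)^{j-1}$.
\end{prop}

\begin{proof}
For $j=1$, apply Corollary \ref{cor:many} with $E=L$ and $R=\emptyset$ to obtain characters $\alpha^{(1)},\dots,\alpha^{(n)}$. Let $R_i$ be the triple of $\alpha^{(i)}$, with the primes $\fr_e$ serving as the $w_v$. A cocycle representing $\sum_i\cores(\alpha^{(i)}X_{i,1})$ defines $\phi$. By \eqref{eq:cores} and Proposition \ref{prop:three}(3), the restriction of $\phi$ to $\cG_v$ for $v\in R_i$ is $\alpha^{(i)}X_{i,1}$. Conditions (S1)--(S3) follow. Since $\alpha^{(i)}(\tau_v)=\pm1$, we obtain (S4) by multiplying $\sigma_v$ by a power of $\tau_v$.

Now let $j\geq2$, and suppose that solutions of level $j-1$ and width $b$ exist in every rank. We construct solutions of level $j$ and width $4k^3b$ in four steps. Each of the first three steps produces its output in any prescribed rank, by starting from input of sufficiently large rank and applying Proposition \ref{prop:shrink}.

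\smallskip
\emph{Step 1: in every rank there is a solution of level $j-1$ and width $kb$ that lifts to a homomorphism into $P_j\rtimes\Gamma$.}

Any solution $\phi$ of level $j-1$ and rank $n$ has local lifts $\lambda_v\colon\cG_v\to P_j(n)\rtimes\Gamma$ of the following kinds.
\begin{itemize}
\item For $v\in S$, take a conjugate of the natural map to $\Gamma$.
\item For $v\notin S\cup R$, take an unramified lift.
\item For $v\in R_i$, choose a lift $g\in P_j(n)$ of $\phi(\tau_v)$. By (S2), $g\,\epsilon_i(g)^{-1}$ is also a lift, and it is killed by $\epsilon_i$. Using \eqref{eq:loclift} and (S4), define $\lambda_v(\tau_v)=g\,\epsilon_i(g)^{-1}$ and $\lambda_v(\sigma_v)=1$.
\end{itemize}
So the obstruction to lifting $\phi$ lies in $\cH(V_j(n))$, where
\[
\cH(V)=\ker\Bigl(H^2(K,V)\to\prod_vH^2(K_v,V)\Bigr).
\]
This functor is additive, and it takes finite values by Theorem \ref{thm:PT}(1). Proposition \ref{prop:shrink}(1) gives a contraction $\pi$ that kills the obstruction. Then $\pi\phi$ is the required solution.

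\smallskip
\emph{Step 2: in every rank there is a weak solution of level $j$ and width $k^2b$.}

Take $\phi$ from Step 1, of large rank $n$. Choose a global lift $\tilde\phi$, and local lifts $\lambda_v$ as above. Write $\lambda_v=y_v\,\tilde\phi|_{\cG_v}$, with $y_v$ a cocycle valued in $V_j(n)$. Almost all $y_v$ are unramified. The functional $\psi\mapsto\sum_v\langle y_v,\psi\rangle_v$ is an element $\xi$ of $\cH(V_j(n))$, where now
\[
\cH(V)=\Hom\bigl(H^1(\cG_{K,S},V^*),\Q/\Z\bigr).
\]
This functor is again additive with finite values, and it does not involve $R$. Choose a contraction $\pi$ with $\pi_*\xi=0$.

The element $\pi_*\xi$ is the functional defined by the classes $\pi y_v$. By Theorem \ref{thm:PT}(2), there is a global cocycle $\eta$ whose class agrees with $\pi y_v$ for $v\in S$, and agrees with $\pi y_v$ up to an unramified class for $v\notin S$. The homomorphism $\eta\cdot\pi\tilde\phi$ lifts $\pi\phi$. It is conjugate to $\pi\lambda_v$ for $v\in S$. For $v\notin S$ it equals $\pi\lambda_v$ on inertia, because inertia acts trivially on the coefficients. As in Lemma \ref{lem:contract}, it follows that $\eta\cdot\pi\tilde\phi$ satisfies (S1)--(S3).

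This weak solution reduces to a solution of level $j-1$, and that property is preserved by contractions.

\smallskip
\emph{Step 3: normalizing the Frobenius elements.}

Let $\phi$ now be a weak solution of level $j$ and rank $n$ that reduces to a solution of level $j-1$. For $v\in R$ the \emph{error} $z_v=\phi(\sigma_v)$ lies in $V_j(n)$. For $w=\gamma w_v\in R(L)$, put $z_w=\gamma z_v$. Let $\chi_{i,\gamma}\colon\cG_L\to\Lambda$ be the coefficient of $X_{i,\gamma}$ in $\phi$. By (S1) and (S2), this character is trivial at $S(L)$ and is ramified only above $R_i$. Define
\[
\theta_i=\sum_{w\in R(L)}\chi_{i,1}(\tau_w)\,z_w\in V_j(n).
\]
We claim that in every rank there is such a $\phi$, of width $k^3b$, that satisfies
\begin{equation}\label{eq:normal}
\theta_i=0\quad\text{and}\quad \epsilon_iz_v=0\qquad\text{for all $i$ and all $v\in R_i$.}
\end{equation}

To see this, start from the output of Step 2 in large rank. Apply Proposition \ref{prop:shrink} to $\Theta=\sum_iX_{i,1}\theta_i\in T_{j+1}(n)$ and to the lists $(z_v)_{v\in R_i}$, padded with zeros to length $k^2b$. The errors of $\pi\phi$ are the $\pi z_v$, so conclusion (2) of that proposition gives the second condition in \eqref{eq:normal}.

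For the first condition, let $H_t=\{i_1<\dots<i_k\}$. The coefficient of $X_{t,1}$ in $\pi\phi$ is $\sum_sa_s\chi_{i_s,1}$. So the element $\theta'_t$ attached to $\pi\phi$ is $\sum_sa_s\pi\theta_{i_s}$. Therefore $\sum_tX_{t,1}\theta'_t=\pi\Theta=0$, and each $\theta'_t$ vanishes.

\smallskip
\emph{Step 4: removing the errors.}

Let $\phi$ satisfy \eqref{eq:normal}, and let $E$ be the field it cuts out, so that $\Gal(E/L)=P_j(n)$. Let $D=\{v_1,\dots,v_n\}$ be the set of distinguished primes. By Lemma \ref{lem:magnus}(1), the $\chi_{i,\gamma}$ form a basis of $\Hom(\Gal(E/L),\Lambda)$. By (S3),
\begin{equation}\label{eq:dual}
\chi_{i,\gamma}(\tau_w)\ \text{ is a unit for }w=\gamma w_{v_i},\text{ and is zero for all other }w\in D(L).
\end{equation}
Hence for each $v\in R\smallsetminus D$ there is a vector $t^{(v)}\in\Lambda^{R(L)}$, orthogonal to $E$, whose entry at $w_v$ is $1$ and whose other entries outside $D(L)$ are $0$. Let $(\alpha^{(v)})_{v\in R\smallsetminus D}$ be the characters given by Corollary \ref{cor:many}. Choose a cocycle $\eta$ representing
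\[
-\sum_{v\in R\smallsetminus D}\cores(\alpha^{(v)}z_v)\in H^1(K,V_j(n)),
\]
and put $\phi'=\eta\phi$. Enlarge $R_i$ by adding the triple of $\alpha^{(v)}$ for each $v\in R_i\smallsetminus D$. The new sets have at most $4k^3b$ elements. We check that $\phi'$ is a solution.

The class of $\eta$ is trivial at $S$ and unramified outside the new primes. So (S1) and (S3) hold, and (S2) holds at the old primes.

Consider a new prime in the triple of $\alpha^{(v)}$, where $v\in R_i$, and take the decomposition group at the corresponding $\fr_e$. The prime splits completely in $E$, and among all the characters ${}^\gamma\alpha^{(v')}$ only $\alpha^{(v)}$ is nontrivial at $\fr_e$. Thus $\phi'$ restricts there to $-\alpha^{(v)}z_v$. Condition (S2) holds because $\epsilon_iz_v=0$. Condition (S4) holds for a suitable Frobenius lift, because $\alpha^{(v)}(\tau_{\fr_e})=\pm1$.

It remains to check (S4) on the old set $R$. For $w\in R(L)$, the class $\eta$ is unramified at $w$, and the error of $\phi'$ is $z'_w=z_w+\eta(\sigma_w)$. For $v\in R\smallsetminus D$, formula \eqref{eq:cores} and the choice of the vectors $t^{(v')}$ give $\eta(\sigma_v)=-z_v$. So $z'_w=0$ outside $D(L)$.

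Finally, apply reciprocity over $L$ to $\eta\cup\chi_{i,1}$, after composing $\eta$ with an arbitrary homomorphism $V_j(n)\to\Lambda$. The character $\chi_{i,1}$ is trivial above $S$ and above the new primes. Hence
\[
\sum_{w\in R(L)}\chi_{i,1}(\tau_w)\,\eta(\sigma_w)=0,\qquad\text{and so}\qquad
\sum_{w\in R(L)}\chi_{i,1}(\tau_w)\,z'_w=\theta_i=0 .
\]
By \eqref{eq:dual}, the last sum is a unit multiple of $z'_{v_i}$. Thus the errors at the distinguished primes vanish as well.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:embed}]
Denote the given extension and its group by $L_0/K$ and $\Gamma_0$. Choose $m$ by applying Lemma \ref{lem:magnus}(2) to the $\Gamma_0$-group $N$. Put $L=L_0(\mu_{m^c})$ and $\Gamma=\Gal(L/K)$, and enlarge $S$ so that Assumption \ref{ass} holds.

Reducing the second index of the variables along $\Gamma\to\Gamma_0$ maps the group $P_c(d)$ for $\Gamma$ equivariantly onto the group $P_c(d)$ for $\Gamma_0$. We obtain a surjection $P_c(d)\rtimes\Gamma\to N\rtimes\Gamma_0$. Compose it with a solution of level $c$, rank $d$ and width $C(c)$, which exists by Proposition \ref{prop:induct}. The result is a surjection $\cG_K\to N\rtimes\Gamma_0$, and the field $E$ that it cuts out is a proper solution.

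The set $R$ has at most $C(c)\,d$ elements. By (S1), $E/K$ is unramified outside $S\cup R$, and the decomposition groups at $S$ meet $N$ trivially. This gives the first two assertions. A prime $v\in R$ splits completely in $L_0$ and does not divide $m$, so it is at most tamely ramified. By (S4), its decomposition group is generated by the image of $\tau_v$.
\end{proof}

\begin{cor}\label{cor:supp}
Let $G=FU$ be a finite group, where $F$ is a normal nilpotent subgroup of class at most $c$ and $U$ is a subgroup. If $U$ is a Galois group over $K$, then so is $G$, and
\[
\ram_K(G)\leq\ram_K(U)+C(c)\,d(G).
\]
\end{cor}

\begin{proof}
Write a minimal set of generators of $G$ as $f_iu_i$, with $f_i\in F$ and $u_i\in U$. Let $N\subset F$ be generated by the $U$-conjugates of the $f_i$. Multiplication is a surjective homomorphism $N\rtimes U\to G$. Apply Theorem \ref{thm:embed} to $N$ and a realization $L/K$ of $U$ with the fewest ramified places, and pass to the subfield of $E$ with group $G$.
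\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We use Ore's reduction, as in the proof of Shafarevich's theorem, and argue by induction on $h(G)$. The case $G=1$ is trivial. Let $F$ be the Fitting subgroup of $G$, which has class at most $c$. Let $U$ be minimal among the subgroups with $FU=G$.

A maximal subgroup $U'$ of $U$ that does not contain $U\cap F$ would satisfy $FU'=G$. So $U\cap F$ lies in the Frattini subgroup of $U$, and $d(U)=d(G/F)\leq d(G)$. By Gasch\"utz's theorem (\cite[Kapitel III, \S\S3--4]{Hu}), the Fitting subgroup of $U$ is the preimage of the Fitting subgroup of $U/(U\cap F)\cong G/F$. Hence $h(U)=h(G)-1$. The Sylow subgroups of $U$ have class at most $c$.

By induction, $U$ has a realization $L/K$ with all the stated properties and at most $C(c)\,d(G)(h(G)-1)$ ramified primes. Now argue as in Corollary \ref{cor:supp}, taking the set $S$ in Theorem \ref{thm:embed} to contain the given places and the places ramified in $L$. This adds at most $C(c)\,d(G)$ ramified primes, all tame and with cyclic decomposition groups. The completions of $E$ at the places of $S$ are those of $L$. So $E/K$, and hence its subextension with group $G$, has the required local properties.
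\end{proof}

\section{Examples}\label{s:ex}

\subsection{Kernels of class two}
Let $p$ and $r$ be distinct odd primes, and let $\Gamma$ be cyclic of order $r$. Let $N$ be the free group of class two and exponent $p$ on $r$ generators, permuted cyclically by $\Gamma$. Then $[N,N]\cong\bigwedge^2\Fp[\Gamma]$ is a free $\Fp[\Gamma]$-module of rank $(r-1)/2$. A construction that spends one prime on each module generator of each layer therefore uses a number of primes that is unbounded in $r$. Theorem \ref{thm:embed} gives
\[
\ram_\Q(N\rtimes\Gamma)\leq 1+C(2)
\]
for all $p$ and $r$.

\subsection{Nonsolvable quotients}
Theorem \ref{thm:embed} places no condition on $\Gamma$. Bary-Soroker and Schlank (\cite{BS}) proved that $\ram_\Q(S_n)\leq4$ for all $n$. Hence
\[
\ram_\Q(N\rtimes S_n)\leq 4+C(c)\,d
\]
for every $n$ and every finite nilpotent $S_n$-group $N$ of class at most $c$ generated by $d$ orbits.

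\subsection{What remains open}\label{ss:open}
The Boston--Markin conjecture involves $d(G^{\mathrm{ab}})$ where Theorem \ref{thm:main} has $d(G)$. Making this replacement, even with an arbitrary constant and for $c=1$ and $h=2$, would settle a well-known problem about class groups. Let $G=(\Z/3)^n\rtimes\Z/2$, with $\Z/2$ acting by inversion, so that $d(G^{\mathrm{ab}})=1$. In a $G$-extension of $\Q$ ramified at $s$ primes, the inertia groups over the quadratic subfield generate a subgroup of $(\Z/3)^n$ of rank $O(s)$. The class group of that subfield then has $3$-rank at least $n-O(s)$. A bound on $s$ independent of $n$ would thus produce quadratic fields of unbounded $3$-rank.

We also do not know whether the dependence of Theorem \ref{thm:embed} on the class can be removed. Our argument does not remove it, since the tuple in Lemma \ref{lem:waring} must be a zero of all quasi-symmetric functions of positive degree at most $c+1$.

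\end{document}
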